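\documentclass[11pt,a4paper,oneside]{article}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\title{The hidden kernel of a generalized Bayes clustering posterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

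\begin{abstract}
Gibbs posteriors attach probabilities to the output of loss-based clustering methods without asking for a mixture kernel. It has not been known when these probabilities are correct, or how to set the learning rate for a general loss. We answer both questions for translation-invariant losses. Each loss defines a free energy on densities, whose minimizers we call its hidden kernels. Our main result is an exact identity: over all finite location mixtures of a kernel $f$, the worst-case logarithmic regret of the Gibbs posterior against the oracle posterior equals the excess free energy of $f$. Normalizing the loss by the minimal free energy gives a hierarchical posterior that attains the minimax regret over learning rates, for every $f$. A convex pairwise dissimilarity has exactly one hidden kernel. Under any other kernel, the posterior rejects the true partition for almost every choice of locations. Under the hidden kernel it is calibrated, and for dissimilarities of negative type a Bernstein--von Mises theorem shows that credible intervals are valid. The Manhattan distance is calibrated for logistic clusters, and the logarithmic distance for Student's $t$ clusters of arbitrary scales. No separation between clusters is assumed.
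\end{abstract}

\smallskip
{\small\noindent\textbf{Keywords}: Bernstein--von Mises theorem; Calibration; Free energy; Gibbs posterior; Learning rate; Product partition model}

\section{Introduction}\label{sec:intro}

A method such as k-means returns a single partition of the data. A mixture model returns a distribution over partitions, but one has to choose its kernel. \citet{Rigon2023} proposed to obtain such a distribution without a kernel, by inserting a clustering loss $\ell$ into the Gibbs posterior $\pi(c)\exp\{-\lambda\ell(c)\}$. The update is coherent in the sense of \citet{Bissiri2016}, and related posteriors have been developed by \citet{Duan2021}, \citet{Natarajan2024} and \citet{Jia2026}.

Coherence does not tell us whether a reported co-clustering probability of $0.9$ is right nine times out of ten. The evidence in \citet{Rigon2023} is numerical: they simulate from a mixture and compare their posterior with the oracle that knows this mixture. They also leave open the choice of the learning rate $\lambda$ outside two families of losses. General rules for $\lambda$ \citep{Holmes2017,Lyddon2019,Syring2019} were designed for parameters on which the posterior concentrates. A partition grows with the sample, and the uncertainty about a label does not vanish.

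In this paper we determine when the comparison with the oracle succeeds. Suppose that the loss is $\ell(c)=\sum_k n_kH(\hat P_k)$, where $n_k$ and $\hat P_k$ are the size and the empirical distribution of the $k$th cluster, and $H$ is a translation-invariant measure of spread. With $h$ the differential entropy, define the free energy $F_\lambda(g)=\lambda H(g)-h(g)$. Let $\Pi_n$ be the Gibbs posterior, $\Pi_n^*$ the oracle and $z$ the true labels. We prove that, for every kernel $f$,
\begin{equation}\label{eq:main}
\sup_{\text{location mixtures of }f}\ \lim_{n\to\infty}\frac1n\log\frac{\Pi_n^*(z)}{\Pi_n(z)}=F_\lambda(f)-\inf_gF_\lambda(g).
\end{equation}
Choosing a loss therefore amounts to choosing a set of kernels, namely the minimizers of $F_\lambda$, and \eqref{eq:main} gives the exact price of a wrong choice. The identity leads to a minimax rule for selecting the learning rate and the loss. For convex pairwise dissimilarities we go further, and obtain a dichotomy between calibration and failure together with frequentist coverage of credible intervals. The minimizers are not the distributions suggested by the pairwise likelihood interpretation of the loss. In particular, the Manhattan posterior fails on data for which that likelihood is exactly correct.

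The link between Bregman losses and exponential families is due to \citet{Banerjee2005}, and there the kernel can be read off the loss. \citet{McAlinn2026} characterize exact equality of a Gibbs posterior and a Bayesian one, which is a different question from validity under independent sampling. Mean-field approximations of Gibbs measures on partitions were derived by physical arguments in \citet{Rose1990} and \citet{Hofmann1997}; see also \citet{Mozeika2018} for Bayesian clustering. Theorem~\ref{th:limit} below is a rigorous version of that approximation, proved by standard large deviation methods. Our other tools are displacement convexity \citep{McCann1997} and the Laplace method in function spaces \citep{Bolthausen1986,BenArous1990}. The extremal properties of the logistic and $t$ distributions that we use are known \citep{Hosking2007,Carlen1992,Beckner1993}. To our knowledge, identity \eqref{eq:main} and its consequences for calibration, coverage and the learning rate are new.

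Section~\ref{sec:setting} introduces the setting and the hidden kernels. Section~\ref{sec:general} contains the results for general losses, and Section~\ref{sec:pairwise} those for pairwise dissimilarities. Section~\ref{sec:examples} works out specific losses and gives a finite-sample bound. Section~\ref{sec:discussion} discusses the scope of the results. Proofs are in the Appendix.

\section{Generalized Bayes clustering and calibration}\label{sec:setting}

\subsection{Losses and posteriors}

Fix $r>0$. Let $\mathcal P_r$ be the set of distributions on $\R^d$ with a finite $r$th moment, with the topology of weak convergence together with convergence of $r$th moments. Let $\D$ be the set of bounded densities in $\mathcal P_r$. Every $g\in\D$ has finite entropy $h(g)=-\int g\log g$. The letter $A$ denotes constants that may change from line to line.

A labeling $c\in\{1,\dots,K\}^n$ of the observations $x_1,\dots,x_n$ defines clusters $C_k$ with sizes $n_k$ and empirical distributions $\hat P_k$.

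\begin{definition}\label{def:regular}
A loss $\ell(c)=\sum_kn_kH(\hat P_k)$ is \emph{regular} if $H:\mathcal P_r\to\R$ is continuous, is invariant under translations, and satisfies $|H(P)|\le A\int(1+|x|^r)\dd P$.
\end{definition}

The main example is the average dissimilarity loss of \citet{Rigon2023},
\begin{equation}\label{eq:pair}
H(P)=\frac12\iint\gamma(x-y)\dd P(x)\dd P(y),\qquad \ell(c)=\frac12\sum_{k=1}^K\frac1{n_k}\sum_{i,j\in C_k}\gamma(x_i-x_j),
\end{equation}
where $\gamma$ is even and continuous with $|\gamma(x)|\le A(1+|x|^r)$. The choice $\gamma(x)=|x|^2$ gives k-means. The k-medians loss, with $H(P)=\min_\mu\int|x-\mu|\dd P$, is also regular. We allow one further loss, the \emph{logarithmic loss}, which is \eqref{eq:pair} with $\gamma(x)=\log|x|$ and the terms $i=j$ omitted.

The Gibbs posterior is
\begin{equation}\label{eq:post}
\Pi_n(c)\propto\Big(\prod_{k=1}^Kn_k!\Big)^a\exp\{-\lambda\ell(c)\},\qquad a\in\{0,1\}.
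\end{equation}
The value $a=0$ gives the uniform prior, and $a=1$ gives the prior induced by uniformly distributed mixture weights. We allow empty clusters. If they are excluded, as in \citet{Rigon2023}, all our asymptotic statements and their proofs are unchanged.

\subsection{The oracle benchmark}

Let $(x_i,z_i)$ be independent, with $z_i=k$ having probability $w_k>0$ and $x_i$ having density $f_k\in\D$ given $z_i=k$. Write $p=\sum_kw_kf_k$, and let $P$ be the corresponding distribution. A \emph{location mixture} of $f$ has $f_k=f(\cdot-\mu_k)$ with distinct $\mu_1,\dots,\mu_K$. The weights are \emph{admissible} if either $a=1$, or $a=0$ and $w_1=\dots=w_K$.

A \emph{soft assignment} is a measurable map $q=(q_1,\dots,q_K)$ from $\R^d$ to the probability simplex. It defines the product law $\Pi_n^q(c)=\prod_iq_{c_i}(x_i)$. The oracle $\Pi_n^*$ is the law associated with $q_k^*=w_kf_k/p$, that is, the conditional law of $z$ given the data.

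We compare $\Pi_n$ with $\Pi_n^*$ in two ways. For laws $\nu,\nu'$ on labelings, let
\[
\Delta(\nu,\nu')=\inf\,\E\min_\sigma n^{-1}\#\{i:\sigma(c_i)\ne c_i'\},
\]
where the infimum is over couplings of $c\sim\nu$ and $c'\sim\nu'$, and $\sigma$ permutes the labels. The mean absolute difference between the entries of the two co-clustering matrices is at most $2\Delta$. We call the posterior \emph{calibrated} if $\Delta(\Pi_n,\Pi_n^*)\to0$ in probability.

The second measure is the \emph{regret} $R_n=n^{-1}\log\{\Pi_n^*(z)/\Pi_n(z)\}$. We will show that it converges to a constant $R\ge0$. If $R>0$, the set $\{c:\Pi_n^*(c)\le e^{nR/2}\Pi_n(c)\}$ has posterior probability at least $1-e^{-nR/2}$, but it contains $z$ with probability tending to zero. Intersecting this set with its relabelings gives a set of partitions with the same behavior. Thus the posterior rejects the truth with exponentially high confidence.

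\subsection{Hidden kernels}

\begin{definition}
The \emph{free energy} of $g\in\D$ is $F_\lambda(g)=\lambda H(g)-h(g)$. Let $F^*_\lambda=\inf_{g\in\D}F_\lambda(g)$. The \emph{deficit} of $g$ is $\delta_\lambda(g)=F_\lambda(g)-F_\lambda^*\in[0,\infty]$. A density with zero deficit is a \emph{hidden kernel} of the loss at the rate $\lambda$.
\end{definition}

Hidden kernels depend only on the loss and on $\lambda$, and they are closed under translation. For k-means they are the Gaussian densities with covariance $(2\lambda)^{-1}I$.

\section{Large-sample theory for general losses}\label{sec:general}

Throughout this section the loss is regular or logarithmic.

\subsection{The limiting posterior}

A soft assignment $q$ decomposes $p$ as $\sum_kv_kp_k$, where $v_k=\int q_k\dd P$ and $p_k=q_kp/v_k$. Every decomposition of $p$ into $K$ components arises in this way. Omitting terms with $v_k=0$, define
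\[
J_\lambda(q)=\sum_{k=1}^Kv_kF_\lambda(p_k)+(1-a)\sum_{k=1}^Kv_k\log v_k .
\]

\begin{theorem}\label{th:limit}
The functional $J_\lambda$ attains its minimum, and the following hold.
\begin{enumerate}
\item[(i)] $R_n\to R=J_\lambda(q^*)-\min J_\lambda$ in probability.
\item[(ii)] If the minimizers of $J_\lambda$ are the relabelings of a single $q^\circ$, then $\Delta(\Pi_n,\Pi_n^{q^\circ})\to0$ in probability.
\item[(iii)] If $R>0$, then $\Delta(\Pi_n,\Pi_n^*)$ exceeds a positive constant with probability tending to one.
\end{enumerate}
\end{theorem}

Part (ii) involves only $p$. It describes the posterior whether or not the data contain true clusters: the posterior splits $p$ into the components with the least free energy.

\subsection{The worst-case regret}

\begin{theorem}\label{th:main}
Consider mixtures with admissible weights.
\begin{enumerate}
\item[(i)] The regret satisfies $R\le\sum_kw_k\delta_\lambda(f_k)$.
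\item[(ii)] For every $f\in\D$, the supremum of $R$ over all $K$ and all location mixtures of $f$ equals $\delta_\lambda(f)$.
\item[(iii)] Suppose that $f_1,\dots,f_K$ are hidden kernels and that, up to relabeling, $p$ has no other representation as a mixture of $K$ hidden kernels. Then the posterior is calibrated.
\end{enumerate}
In particular, a posterior that is calibrated for all location mixtures of $f$ has $f$ as a hidden kernel. The converse holds if the hidden kernel is unique up to translation.
\end{theorem}

The lower bound in (ii) rests on the commutativity of convolution. If the locations of many clusters of shape $f$ are spread according to a density $g$, the data have a density close to $f*g$. This is also the density of clusters of shape $g$ whose locations are spread according to $f$. When $g$ has the lower free energy, the posterior prefers the second description.

\subsection{Choice of the learning rate}

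Let $\Lambda\subset(0,\infty)$ be a compact interval on which $F_\lambda^*$ is finite, and let $\pi(\lambda)$ be a continuous positive prior density on $\Lambda$. We propose the joint posterior
\begin{equation}\label{eq:joint}
\tilde\Pi_n(c,\lambda)\propto\pi(\lambda)\Big(\prod_{k=1}^Kn_k!\Big)^a\exp\{-\lambda\ell(c)+nF_\lambda^*\}.
\end{equation}
The term $F_\lambda^*$ does not involve the data, so it has to be computed only once for each loss.

\begin{theorem}\label{th:rate}
The regret of the marginal of $c$ under \eqref{eq:joint} converges in probability to a constant $\tilde R$. For every $f\in\D$,
\[
\sup\tilde R=\min_{\lambda\in\Lambda}\delta_\lambda(f)=\min_{\lambda\in\Lambda}\,\sup R,
\]
where the suprema are over location mixtures of $f$ with admissible weights. If the prior also ranges over finitely many losses, each with its own interval and its own $F^*_\lambda$, the same holds with the minimum taken over losses as well.
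\end{theorem}

Without knowing $f$, the posterior \eqref{eq:joint} has the worst-case regret of the best learning rate for $f$.

\begin{remark}\label{rem:default}
Suppose that rescaling a distribution by $s$ multiplies $H$ by $s^\alpha$. A change of variables gives $F_\lambda^*=F_1^*+(d/\alpha)\log\lambda$, so \eqref{eq:joint} contains the factor $\lambda^{nd/\alpha}$. For $\alpha=2$ and $\alpha=1$ these are the default factors that \citet{Rigon2023} obtained from pseudo-likelihoods. Theorem~\ref{th:rate} shows that their defaults are minimax, and extends them to losses with no likelihood interpretation.
\end{remark}

\section{Losses based on pairwise dissimilarities}\label{sec:pairwise}

\subsection{A dichotomy}

We call $\gamma$ a \emph{convex dissimilarity} if it is even and convex, vanishes only at the origin, and satisfies $\gamma(2x)\le A\gamma(x)$. Examples are the powers $\|x\|^\alpha$ of any norm with $\alpha\ge1$, and Huber's function. Such a function grows at most polynomially, so \eqref{eq:pair} is regular for some $r\ge1$.

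\begin{theorem}\label{th:convex}
Let $\gamma$ be a convex dissimilarity and let $\lambda>0$.
\begin{enumerate}
\item[(i)] Up to translation there is exactly one hidden kernel $f_\lambda$, and it is the only solution in $\D$ of
\begin{equation}\label{eq:mf}
f\propto\exp(-\lambda\,\gamma*f).
\end{equation}
\item[(ii)] Let $f\in\D$, let $K\ge2$, and fix admissible weights. If $f$ is a translate of $f_\lambda$, the posterior is calibrated for every location mixture of $f$. Otherwise $R>0$ for Lebesgue-almost every $(\mu_1,\dots,\mu_K)$.
\item[(iii)] For a location mixture of $f_{\lambda_0}$ with $\lambda_0\in\Lambda$ and admissible weights, the posterior \eqref{eq:joint} concentrates at $\lambda_0$ and its marginal on $c$ is calibrated.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:mf} is the stationary McKean--Vlasov equation with interaction $\gamma$, and the proof of (i) follows \citet{McCann1997}. By (ii), failure under a wrong kernel does not require many clusters.

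\subsection{Coverage of credible intervals}

Suppose now that $\gamma$ is also of \emph{negative type}: $\gamma(x-y)=\|\Phi(x)-\Phi(y)\|^2$ for a map $\Phi$ into a separable Hilbert space $\mathbb H$. This holds for the squared Euclidean distance and for the Minkowski distances of orders between $1$ and $2$ \citep{Schoenberg1938}.

Center $f_\lambda$ to have mean zero. To speak of individual clusters, relabel each posterior draw so that its cluster means $\bar x_k$ minimize $\sum_k|\bar x_k-\mu_k|^2$, and let $\Pi_n^\circ$ be the resulting law. We consider additive summaries $Y(c)=\sum_ig_{c_i}(x_i)$ with $g_1,\dots,g_K\in L^2(P)$, and assume that the average conditional variance $v=\E\,\mathrm{var}\{g_{z_1}(x_1)\mid x_1\}$ is positive. Examples are the size of a cluster, the total of a variable over a cluster, and the number of errors made by a fixed classification rule.

\begin{theorem}\label{th:bvm}
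Let $\gamma$ be a convex dissimilarity of negative type, and let the data follow a location mixture of $f_\lambda$ with admissible weights.
\begin{enumerate}
\item[(i)] We have $\Delta(\Pi_n,\Pi_n^*)=O_P(n^{-1/2})$. For any data-dependent sets $\mathcal A_n$ of labelings, $\Pi_n^\circ(\mathcal A_n)\to1$ in probability if and only if $z\in\mathcal A_n$ with probability tending to one.
\item[(ii)] There are functions $M_n$ of the data and constants $0<t\le s$ such that the law of $n^{-1/2}\{Y(c)-M_n\}$ under $\Pi_n^\circ$ converges weakly in probability to $\mathrm N(0,s^2)$, while $n^{-1/2}\{Y(z)-M_n\}$ converges in distribution to $\mathrm N(0,t^2)$.
\end{enumerate}
Hence equal-tailed credible intervals for $Y$ cover $Y(z)$ with at least their nominal probability in the limit. For k-means $s=t$, and the limiting coverage is exact.
\end{theorem}

\section{Modeling examples}\label{sec:examples}

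\subsection{Manhattan distance}

Let $\gamma(x)=\|x\|_1$. In one dimension, if $f$ is the standard logistic density, then $(\gamma*f)'(x)=\tanh(x/2)=-(\log f)'(x)$. By \eqref{eq:mf}, the hidden kernel has independent logistic coordinates with scale $1/\lambda$, and $F_\lambda^*=d(\log\lambda-1)$. Theorems~\ref{th:convex} and~\ref{th:bvm} show that this posterior is a valid procedure for logistic mixtures.

\citet{Rigon2023} interpret the same posterior through a likelihood in which within-cluster differences are Laplace with scale $2/\lambda$. That likelihood is exactly correct when the kernel has independent exponential coordinates with mean $2/\lambda$. This kernel has deficit $d(1-\log2)$, and the posterior rejects the true partition for almost every choice of locations.

We can now compare the Manhattan loss with k-means. For a kernel $f$ with finite variance, let $H_1$ and $H_2$ be the values of $H(f)$ under the two losses. The smallest deficits over $\lambda>0$ are, respectively,
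\[
d\{2+\log(H_1/d)\}-h(f)\qquad\text{and}\qquad(d/2)\log(2\pi eH_2/d)-h(f).
\]
A real variable $X$ with distribution function $G$ satisfies $\E|X-X'|/2=\mathrm{cov}\{X,2G(X)-1\}\le\{\mathrm{var}(X)/3\}^{1/2}$, where $X'$ is an independent copy. Hence $H_1/d\le\{H_2/(3d)\}^{1/2}$. For every kernel, the worst-case regret of the Manhattan posterior therefore exceeds that of k-means by at most $2-\frac12\log(6\pi e)<0.032$ per coordinate. In the other direction the gap is unbounded, as truncations of a $t_2$ density show. This parallels the bound of \citet{Hodges1956} for rank tests. Table~\ref{tab} gives some values.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
Kernel & Gaussian & Logistic & Laplace & Exponential & Student's $t_2$\\
\midrule
k-means & 0 & 0.014 & 0.072 & 0.419 & infinite variance\\
Manhattan & 0.009 & 0 & 0.019 & 0.307 & 0.145\\
\bottomrule
\end{tabular}
\caption{Worst-case regret at the best learning rate for $d=1$, in nats per observation.\label{tab}}
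\end{table}

For this loss, Theorem~\ref{th:main}(i) has a finite-sample version. Its proof uses the exact partition function of the one-dimensional gravitational gas \citep{Rybicki1971}.

\begin{proposition}\label{prop:finite}
Let $\gamma(x)=\|x\|_1$, let the weights be admissible, and put $M=\max_j\E|x_{1j}|$. For all $n$, $d$ and $K$,
\[
\E\,\KL(\Pi_n^*\,\|\,\Pi_n)\le n\sum_kw_k\delta_\lambda(f_k)+Kd\Big\{\frac12\log n+2\log(1+n\lambda M)\Big\}+a(K-1)\log(n+1).
\]
\end{proposition}

For logistic clusters with $\lambda M$ at most polynomial in $n$, the expected regret thus vanishes whenever $Kd\log n=o(n)$.

\subsection{Logarithmic and bounded dissimilarities}

Take the logarithmic loss and $r=1/2$. Rescaling a density by $s$ changes its free energy by $(\lambda/2-d)\log s$, so $F_\lambda^*=-\infty$ unless $\lambda=2d$. For $\lambda=2d$, the logarithmic Hardy--Littlewood--Sobolev inequality \citep{Carlen1992,Beckner1993} states that $\int g\log g+d\iint\log|x-y|g(x)g(y)\dd x\dd y$ is minimized exactly by
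\[
g(x)\propto(s^2+|x-\mu|^2)^{-d},\qquad \mu\in\R^d,\ s>0.
\]
These are the spherical Student's $t$ densities with $d$ degrees of freedom. Distinct ones are linearly independent, because the quadratics $s^2+|x-\mu|^2$ are distinct irreducible real polynomials. By Theorem~\ref{th:main}(iii), the posterior with $a=1$ and $\lambda=2d$ is calibrated for every mixture of $K$ distinct such densities, whatever their weights, locations and scales. It has no tuning parameter other than $K$. For $d=2$ this family contains the kernel of the robustness simulation in \citet{Rigon2023}.

If $\gamma$ is bounded, as in kernel k-means with a Gaussian similarity, spreading out a density shows that $F^*_\lambda=-\infty$. The worst-case regret is then infinite for every kernel and every learning rate.

\subsection{A loss with a nonparametric set of hidden kernels}

Calibration over an infinite-dimensional class is possible if the loss has enough hidden kernels. Fix $B>0$, and let $\mathcal V$ be the set of $B$-Lipschitz functions $V:\R\to\R$ with $\int e^{-V}=1$. Define
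\[
H(P)=\sum_{j=1}^d\inf_{V\in\mathcal V}\int V(x_j)\dd P(x).
\]
This is a profile likelihood, related to the smoothed likelihood of \citet{Levine2011}. It is regular with $r=1$, since it is Lipschitz in the Wasserstein distance and translation invariant.

Here $F_1(g)=\inf\KL(g\,\|\prod_je^{-V_j})$, with the infimum over $V_1,\dots,V_d\in\mathcal V$. Thus every product density in $\D$ whose marginals have $B$-Lipschitz logarithms is a hidden kernel at $\lambda=1$. By Pinsker's inequality, every hidden kernel is a product density. For $d\ge3$, a mixture of $K$ product measures whose marginals are linearly independent in each coordinate has no other representation as a mixture of $K$ product measures \citep[Theorem 8]{Allman2009}. Theorem~\ref{th:main}(iii) with $a=1$ gives calibration for all such mixtures of hidden kernels, with cluster shapes that are unknown and may differ.

\section{Discussion}\label{sec:discussion}

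A Gibbs posterior for clustering does not remove the choice of a kernel. It makes this choice implicitly, through a variational problem. Once the problem is solved, one knows for which clusters the reported probabilities can be trusted, how large the error can be for other clusters, and how to set the learning rate.

Our results have some limits. The benchmark is the latent partition, and we do not study inference on the minimizer of the expected loss. The number of clusters is taken as known, and $K$ and $d$ are fixed except in Proposition~\ref{prop:finite}. The supremum in Theorem~\ref{th:main} is approached by mixtures with many overlapping components, and the regret for a given mixture, which Theorem~\ref{th:limit} identifies, can be much smaller. Finally, Theorem~\ref{th:bvm} is proved for a fixed learning rate and does not cover the logarithmic loss.

\appendix

\section{Large deviations for the labels}\label{app:ldp}

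Let $\Q$ be the set of soft assignments, with the weak$^*$ topology of $L^\infty(P)^K$. It is compact and metrizable. For $g=(g_1,\dots,g_K)$ with integrable components, real or Hilbert-valued, write $\langle g,q\rangle=\sum_k\int g_kq_k\dd P$. Define
\[
\En(q)=\sum_kv_kH(p_k),\qquad U(q)=\lambda\En(q)-a\sum_kv_k\log v_k,\qquad S(q)=\sum_k\int q_k\log q_k\dd P .
\]
Substituting $q_k=v_kp_k/p$ shows that $G=U+S$ equals $J_\lambda+h(p)$. The functional $S$ is convex and continuous in $L^2(P)$, hence lower semicontinuous on $\Q$. For $0<\eta<1$ put $q^\eta=(1-\eta)q+\eta/K$. Then
\begin{equation}\label{eq:eta}
\langle\log q^\eta,q\rangle\ge S(q)+\log(1-\eta).
\end{equation}
We write ``whp'' for ``with probability tending to one''.

The empirical distribution converges weakly to $P$ almost surely. Coupling the two gives functions $\kappa_1,\dots,\kappa_n\ge0$ such that
\[
\sum_i\kappa_i=1,\qquad\int\kappa_i\dd P=1/n,\qquad\sum_i\int\kappa_i(x)\min(1,|x-x_i|)\dd P(x)\to0 .
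\]
We represent a labeling $c$ by the soft assignment $q_k^c=\sum_{i\in C_k}\kappa_i$, for which $v_k=n_k/n$.

\begin{lemma}\label{lem:approx}
(a) For each integrable $g$, the map $q\mapsto\langle g,q\rangle$ is continuous, and almost surely $\max_c\|n^{-1}\sum_ig_{c_i}(x_i)-\langle g,q^c\rangle\|\to0$.
(b) The functional $\En$ is continuous, and $\max_c|\ell(c)/n-\En(q^c)|\to0$ in probability.
\end{lemma}

\begin{proof}
Part (a) is immediate for bounded Lipschitz $g$ with finite-dimensional range. These functions are dense in $L^1(P)$, and the law of large numbers controls the approximation error uniformly in $c$.

For (b), first let the loss be regular. Suppose that $q^m\to q$. If $v_k>0$, the $k$th component of $q^m$ converges to $p_k$ in $\mathcal P_r$. If $v_k=0$, its contribution to $\En$ is at most $A\int(1+|x|^r)q_k^m\dd P\to0$ in absolute value. So $\En$ is continuous. Now apply (a) to $1+|x|^r$ and to a countable convergence-determining class. If $q^{c}\to q$ along a subsequence of sample sizes and labelings, the same two cases give $\ell(c)/n\to\En(q)$. Compactness of $\Q$ yields the uniform convergence.

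For the logarithmic loss, let $\gamma_\tau(x)=\log\max(|x|,\tau)$ with $\tau\le1$, which defines a regular loss. Its diagonal terms contribute $O(1)$. It suffices to show that $u_\tau=\gamma_\tau-\gamma\ge0$ makes a uniformly small contribution to $\ell/n$ and to $\En$ when $\tau$ is small. Fix $\epsilon>0$. A cluster of mass at least $\epsilon$ contributes at most $\epsilon^{-1}\E u_\tau(x_1-x_2)+o(1)$ to either quantity, and $\E u_\tau(x_1-x_2)\to0$ as $\tau\to0$.

For smaller clusters we use $u_\tau\le u_1$ and $M=\E\exp\{u_1(x_1-x_2)/2\}$, which is finite because $p$ is bounded. By Jensen's inequality and $p_k\le p/v_k$, the contribution to $\En$ is at most $v_k\log(M/v_k^2)$. For a set $C$ of $m\ge2$ indices, let $\bar u_C$ be the average of $u_1(x_i-x_j)$ over pairs in $C$. Writing $\bar u_C$ as an average of means over disjoint pairs \citep{Hoeffding1963} gives $\E\exp(\lfloor m/2\rfloor\bar u_C/2)\le M^m$. By a union bound, with probability at least $1-1/n$ all such sets satisfy
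\[
(m-1)\bar u_C\le4m\log(eMn/m)+8\log n .
\]
Both bounds are small, after dividing the second by $n$, when the mass is below a small $\epsilon$. Let $\tau\to0$ and then $\epsilon\to0$.
\end{proof}

Let $\omega(c)=(\prod_kn_k!/n!)^ae^{-\lambda\ell(c)}$. By Lemma~\ref{lem:approx} and Stirling's formula,
\begin{equation}\label{eq:weight}
\log\omega(c)=-nU(q^c)+o_P(n)\quad\text{uniformly in }c .
\end{equation}

\begin{lemma}\label{lem:ldp}
We have $n^{-1}\log\sum_c\omega(c)\to-\min G$ in probability. For closed $\mathcal S\subseteq\Q$ and $\epsilon>0$, whp
\[
\Pi_n(q^c\in\mathcal S)\le\exp\{-n(\min_{\mathcal S}G-\min G-\epsilon)\}.
\]
\end{lemma}

\begin{proof}
The minima exist because $G$ is lower semicontinuous. For $q\in\Q$, Jensen's inequality gives
\[
\sum_c\exp(n\langle\log q^\eta,q^c\rangle)=\prod_i\sum_k\exp\Big(n\int\kappa_i\log q_k^\eta\dd P\Big)\le1 .
\]
By \eqref{eq:eta}, $q$ therefore has a neighborhood that contains $q^c$ for at most $\exp[-n\{S(q)-\epsilon\}]$ labelings. Shrink it so that $U\ge U(q)-\epsilon$ there. Covering $\mathcal S$ by finitely many such neighborhoods and using \eqref{eq:weight}, we get $\sum_{q^c\in\mathcal S}\omega(c)\le\exp\{-n(\min_{\mathcal S}G-3\epsilon)\}$ whp.

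For the lower bound, draw $c$ from $\Pi_n^{q^\eta}$, so that the pairs $(x_i,c_i)$ are independent and identically distributed. The law of large numbers and Lemma~\ref{lem:approx} give $q^c\to q^\eta$ and $n^{-1}\log\Pi_n^{q^\eta}(c)\to S(q^\eta)$ in probability. Since $\sum_c\omega(c)$ is the mean of $\omega(c)/\Pi_n^{q^\eta}(c)$, it is at least $\exp[-n\{G(q^\eta)+\epsilon\}]$ whp. Finally $G(q^\eta)\to G(q)$ as $\eta\to0$.
\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem~\ref{th:limit}}

(i) We have $q^z\to q^*$ and $n^{-1}\log\Pi_n^*(z)\to S(q^*)$ in probability. By \eqref{eq:weight} and Lemma~\ref{lem:ldp}, $R_n\to S(q^*)+U(q^*)-\min G$.

(ii) Fix $\epsilon,\eta>0$ and write $\bar q=(q^\circ)^\eta$. Let $\mathcal N$ be an open neighborhood of $q^\circ$ on which $U$ and $\langle\log\bar q,\cdot\rangle$ are within $\epsilon$ of their values at $q^\circ$. By Lemma~\ref{lem:ldp}, outside a set of exponentially small posterior probability, $c$ has a relabeling $c'$ with $q^{c'}\in\mathcal N$. Let $\nu$ be the conditional law of a choice of $c'$. Whp $\nu\le2K!\,\Pi_n$. By \eqref{eq:eta}, \eqref{eq:weight} and the two lemmas, whp every $c$ in the support of $\nu$ satisfies
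\[
\frac1n\log\frac{\nu(c)}{\Pi_n^{\bar q}(c)}\le-U(q^\circ)+G(q^\circ)-\langle\log\bar q,q^\circ\rangle+3\epsilon\le3\epsilon-\log(1-\eta).
\]
The inequality of \citet{Marton1986} states that, for a product law $\nu'$,
\begin{equation}\label{eq:marton}
\Delta(\nu,\nu')\le\{\KL(\nu\,\|\,\nu')/(2n)\}^{1/2}.
\end{equation}
Apply it with $\nu'=\Pi_n^{\bar q}$, note that $\Delta(\Pi_n^{\bar q},\Pi_n^{q^\circ})\le\eta$, and let $\epsilon,\eta\to0$.

(iii) By lower semicontinuity there are $\rho>0$ and finitely many $g^j$, bounded by one, such that $G\ge\min G+R/2$ on $\mathcal S=\{q:\max_j|\langle g^j,q-q^*\rangle|\le2\rho\}$. The posterior probability that a relabeling of $q^c$ lies in $\mathcal S$ tends to zero. For an oracle draw $c'$, the averages $n^{-1}\sum_ig^j_{c_i'}(x_i)$ are within $\rho/2$ of $\langle g^j,q^*\rangle$ whp. Any $c$ that differs from such a $c'$ in at most $n\rho/2$ places has $q^c\in\mathcal S$ for large $n$. Hence $\Delta(\Pi_n,\Pi_n^*)\ge\rho/4$ whp.

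\subsection*{Proof of Theorem~\ref{th:main}}

Every component $p_k\le p/v_k$ belongs to $\D$, and $\sum_kv_k\log v_k\ge-\log K$. For admissible weights, therefore,
\begin{equation}\label{eq:J}
J_\lambda(q)\ge F_\lambda^*-(1-a)\log K,\qquad J_\lambda(q^*)=\sum_kw_kF_\lambda(f_k)-(1-a)\log K .
\end{equation}
This proves (i). Under the hypothesis of (iii), $q^*$ attains the lower bound, so every minimizer decomposes $p$ into hidden kernels and is a relabeling of $q^*$. Theorem~\ref{th:limit}(ii) then gives (iii).

If $\sum_kw_kf(\cdot-\mu_k)=\sum_kv_kf(\cdot-\mu'_k)$, then $\sum_kw_ke^{\mathrm i\mu_k\cdot t}=\sum_kv_ke^{\mathrm i\mu'_k\cdot t}$ near $t=0$, where the Fourier transform of $f$ does not vanish. By analyticity the two mixing measures agree. So (iii) applies to all location mixtures when the hidden kernel is unique up to translation. The necessity in the last assertion of the theorem follows from (ii) and Theorem~\ref{th:limit}(iii).

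It remains to prove the lower bound in (ii). Fix $g\in\D$, and first let the loss be regular. Choose a measurable $\Gamma:[0,1]\to\R^d$ that maps Lebesgue measure to $f$. For an integer $L$, let $f^l$ be the image under $\Gamma$ of the uniform law on $[(l-1)/L,l/L]$. Then $f=L^{-1}\sum_{l=1}^Lf^l$, so $f^l\in\D$. Step functions on these intervals approximate $\Gamma$ in $L^r[0,1]$. Hence there are points $t_l$ such that the numbers $\eta_l=\int|x-t_l|^rf^l(x)\dd x$ satisfy $L^{-1}\sum_l\eta_l\to0$ as $L\to\infty$. By translation invariance and continuity at $g$, $H(g*f^l)$ is close to $H(g)$ when $\eta_l$ is small. In all cases $|H(g*f^l)|\le A(1+\eta_l)$. Thus $L^{-1}\sum_lH(g*f^l)\to H(g)$. Since convolution increases entropy,
\begin{equation}\label{eq:swap}
\limsup_{L\to\infty}\frac1L\sum_{l=1}^LF_\lambda(g*f^l)\le F_\lambda(g).
\end{equation}

Fix $L$ and let $K$ run through its multiples. Choose distinct $\mu_1,\dots,\mu_K$ whose empirical distribution $g_K$ converges to $g$ in $\mathcal P_r$. The equally weighted location mixture is
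\[
p=g_K*f=\frac1L\sum_{l=1}^Lg_K*f^l .
\]
Repeating each term on the right $K/L$ times gives a second decomposition of $p$ into $K$ equally weighted components. Consequently
\[
R\ge F_\lambda(f)-\frac1L\sum_{l=1}^LF_\lambda(g_K*f^l).
\]
As $K\to\infty$, the densities $g_K*f^l$ converge to $g*f^l$ in $\mathcal P_r$ and in $L^1$. They are uniformly bounded and have bounded $r$th moments, so their entropies converge as well. With \eqref{eq:swap} this gives $\sup R\ge F_\lambda(f)-F_\lambda(g)$, and $g$ was arbitrary.

For the logarithmic loss, bound $H(g_K*f^l)$ from above by the regular functional associated with $\gamma_\tau$, apply the same argument, and let $\tau\to0$ at the end.

\subsection*{Proof of Theorem~\ref{th:rate}}

The function $F_\lambda^*$ is an infimum of affine functions of $\lambda$. It is therefore concave and upper semicontinuous, and hence continuous on $\Lambda$. Since $\max_c|\ell(c)|/n=O_P(1)$, the limits in \eqref{eq:weight} and in the first part of Lemma~\ref{lem:ldp} are uniform over $\Lambda$. Laplace's method in $\lambda$ gives
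\[
\tilde R=\min_\lambda\{J_\lambda(q^*)-F_\lambda^*\}-\min_{\lambda,q}\{J_\lambda(q)-F_\lambda^*\}.
\]
By \eqref{eq:J}, for a location mixture of $f$ this equals
\[
\min_\lambda\delta_\lambda(f)-\min_{\lambda,q}\{J_\lambda(q)-F_\lambda^*+(1-a)\log K\}.
\]
The second minimum is nonnegative. The construction in the previous proof, with any $\lambda\in\Lambda$ and with $\delta_\lambda(g)$ small, makes it arbitrarily close to zero. A finite set of losses only adds an index to each minimum.

\subsection*{Proof of Theorem~\ref{th:convex}}

The assumptions imply $\gamma(x+y)\le A\{\gamma(x)+\gamma(y)\}$ and $\gamma(x)\ge|x|/A-A$.

\emph{Existence.} Minimize $F_\lambda$ over all densities with finite first moment and finite $H$. If $g$ has mean zero, Jensen's inequality gives $2H(g)\ge\int\gamma g$, while $h(g)\le d\log\int|x|g+A$. A centered minimizing sequence therefore has bounded first moments and a weak limit point $f$. The functional $H$ is weakly lower semicontinuous. So is $-h$ along this sequence, because up to a constant and the convergent term $\int|x|^{1/2}g$ it is the Kullback--Leibler divergence from the density proportional to $\exp(-|x|^{1/2})$. Hence $f$ is a minimizer.

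For any minimizer $f$, let $g\propto\exp(-\lambda\gamma*f)$. Differentiating along $(1-t)f+tg$ at $t=0$ and using the concavity of $h$ gives $0\le\lambda\int(\gamma*f)(g-f)-h(g)+h(f)=-\KL(f\,\|\,g)$. Thus $f$ solves \eqref{eq:mf}. If $m$ is the mean of a solution $f$, then $(\gamma*f)(x)\ge\gamma(x-m)$. So every solution is positive and bounded, and has exponential tails. In particular the minimizers lie in $\D$ and are exactly the hidden kernels.

\emph{Uniqueness.} Let $f=e^{-V}$ and $g$ solve \eqref{eq:mf}. We use the following facts from \citet{McCann1997}. There is a convex $\varphi$ whose gradient maps $f$ to $g$, and the gradient of its Legendre transform $\varphi^*$ maps $g$ to $f$. With $\xi(x)=\nabla\varphi(x)-x$, the image $g_t$ of $f$ under $x+t\xi(x)$ has entropy
\[
h(g_t)=h(f)+\int f\log\det\{(1-t)I+t\nabla^2\varphi\},
\]
where $\nabla^2\varphi$ is the Alexandrov Hessian. This is concave in $t$, and strictly so unless $\nabla^2\varphi=I$ almost everywhere. Since $\KL(g_t\,\|\,f)\ge0$ means that $h(g_t)\le\int Vg_t$, with equality at $t=0$,
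\[
h(g)-h(f)\le\lim_{t\downarrow0}\frac{h(g_t)-h(f)}t\le\int f\,\nabla V\cdot\xi .
\]
Convexity of $\gamma$ and the identity $\nabla V=\lambda\nabla\gamma*f$ give
\[
\lambda\{H(g)-H(f)\}\ge\frac\lambda2\iint\nabla\gamma(x-y)\cdot\{\xi(x)-\xi(y)\}f(x)f(y)\dd x\dd y=\int f\,\nabla V\cdot\xi .
\]
Hence $F_\lambda(g)\ge F_\lambda(f)$, strictly unless $\nabla^2\varphi=I$ almost everywhere. Exchanging $f$ and $g$ shows that equality holds and that $\nabla^2\varphi^*=I$ almost everywhere too. The distributional Hessian of a convex function dominates its Alexandrov Hessian, so $\varphi-|x|^2/2$ and $\varphi^*-|x|^2/2$ are convex. The second property says that $|x|^2/2-\varphi$ is convex. Thus $\xi$ is constant, which proves (i).

\emph{Part (ii).} The first assertion follows from (i) and Theorem~\ref{th:main}. Suppose that $R=0$ for a location mixture of $f$, so that $q^*$ minimizes $U+S$. The derivative of $U$ at $q^*$ in the direction $q-q^*$ is $\langle g,q-q^*\rangle$, where $g_k=\lambda\gamma*f_k-\lambda H(f)-a\log w_k$. Since $S$ is convex, $q^*$ minimizes $\langle g,q\rangle+S(q)$, and therefore $q_k^*\propto e^{-g_k}$. Put $u=f\exp(\lambda\gamma*f)$. For admissible weights we conclude that $u(x-\mu_1)=u(x-\mu_2)$ for almost every $x$. The periods of $u$ form a closed subgroup of $\R^d$. If $f$ does not solve \eqref{eq:mf}, then $u$ is not constant, so this subgroup is proper and has Lebesgue measure zero.

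\emph{Part (iii).} For $s\ge1$, convexity gives
\[
\gamma(x+y)\le(1-1/s)\gamma(x)+\gamma(x+sy)/s\le(1+A/s)\gamma(x)+A\gamma(sy).
\]
Together with Jensen's inequality this implies $(\gamma*f_\lambda)(x)/\gamma(x)\to1$ as $|x|\to\infty$. Every finite mixture $p$ of translates of $f_\lambda$ thus satisfies $-\log p(x)/\gamma(x)\to\lambda$. By \eqref{eq:J}, the continuous function $\min_qJ_\lambda(q)-F_\lambda^*$ is therefore minimized only at $\lambda_0$. Laplace's method shows that the posterior of $\lambda$ concentrates there.

For $|\lambda-\lambda_0|\le\eta_0$, whp the posterior \eqref{eq:post} at $\lambda$ is at most $e^{A\eta_0n}$ times the one at $\lambda_0$. The proof of Theorem~\ref{th:limit}(ii) used only an exponential bound outside the relabelings of $\mathcal N$ and a pointwise upper bound inside $\mathcal N$. Both persist when $\eta_0$ is small enough, which gives calibration.

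\subsection*{Proof of Theorem~\ref{th:bvm}}

Write $f=f_\lambda=e^{-V}$ and $m_k=\int\Phi f_k$, and let $\E^*$ denote expectation under $\Pi_n^*$ given the data.

\emph{Step 1: the posterior is a tilt of the oracle.} Put $S_k=\sum_{i\in C_k}\{\Phi(x_i)-m_k\}$. Then
\[
\ell(c)=\sum_i\|\Phi(x_i)-m_{c_i}\|^2-\sum_k\|S_k\|^2/n_k .
\]
By \eqref{eq:mf}, $\lambda\|\Phi(x)-m_k\|^2=\lambda(\gamma*f_k)(x)-\lambda H(f)$ equals $-\log f_k(x)$ up to a constant that does not depend on $k$. For admissible weights it follows that
\begin{equation}\label{eq:tilt}
\Pi_n(c)\propto\Pi_n^*(c)\exp\Big(\lambda\sum_k\|S_k\|^2/n_k\Big)\prod_k\big(n_k!/w_k^{n_k}\big)^a .
\end{equation}
Consider the vector in $(\mathbb H\oplus\R)^K$ whose $k$th block is $w_k^{-1/2}\big((2\lambda)^{1/2}\{\Phi(x)-m_k\},\,a\big)$ and whose other blocks vanish. Let $\Psi(x,k)$ be this vector minus its mean under the law of $(x_1,z_1)$. The envelope $b(x)=\max_k\|\Psi(x,k)\|$ belongs to $L^2(P)$. Define $T=n^{-1/2}\sum_i\Psi(x_i,c_i)$ and $\rho_c=\max_k|n_k/n-w_k|$. For small $\rho>0$, let
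\[
\B=\{c:\|T\|\le\rho n^{1/2},\ \rho_c\le\rho,\ \max_k|\bar x_k-\mu_k|\le\rho\}.
\]
The minimizers of $J_\lambda$ are the relabelings of $q^*$. So by the two lemmas $\Pi_n^\circ(\B^c)$ is exponentially small whp, and by the law of large numbers $\Pi_n^*(\B)\to1$. On $\B$ the law $\Pi_n^\circ$ is proportional to $\Pi_n$. Equation \eqref{eq:tilt} and Stirling's formula give, uniformly on $\B$,
\begin{equation}\label{eq:D}
\Pi_n^\circ\propto\Pi_n^*D,\qquad\log D=\tfrac12\|T\|^2+O(\rho_c)(1+\|T\|^2)+o(1).
\end{equation}
Write $T=T_0+T_1$ with $T_0=\E^*T$. The trace-class covariance $\Sigma$ of $\Psi(x_1,z_1)$ splits accordingly as $\Sigma_0+\Sigma_1$. By the central limit theorem, $T_0$ converges in distribution to $\mathrm N(0,\Sigma_0)$.

\emph{Step 2: $\Sigma\le I$ and $\|\Sigma_1\|<1$.} On the mean-zero functions in $L^2(f)$, consider the continuous quadratic form
\[
Q(\psi)=\int\psi^2f-2\lambda\Big\|\int\Phi\psi f\Big\|^2=\int\psi^2f+\lambda\iint\gamma(x-y)\psi(x)\psi(y)f(x)f(y)\dd x\dd y .
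\]
The function $V$ is smooth, as one sees by induction from $\nabla V=\lambda\nabla\gamma*f$, placing further derivatives on $f$. For smooth compactly supported $u$, let $\psi=\mathcal Lu=f^{-1}\mathrm{div}(f\nabla u)$. Bochner's identity reads
\[
\int\psi^2f=\int\big(\|\nabla^2u\|_{\mathrm{HS}}^2+\nabla u^\top\nabla^2V\,\nabla u\big)f .
\]
Integrate by parts in $x$ and in $y$, mollifying $\gamma$ if necessary. Since $\nabla^2\gamma$ is even and positive semidefinite,
\begin{align*}
-\lambda\iint\gamma(x-y)\psi(x)\psi(y)f(x)f(y)&=\lambda\iint\nabla u(x)^\top\nabla^2\gamma(x-y)\nabla u(y)f(x)f(y)\\
&\le\int\nabla u^\top\nabla^2V\,\nabla u\,f .
\end{align*}
Hence $Q(\mathcal Lu)\ge\int\|\nabla^2u\|_{\mathrm{HS}}^2f$.

The functions $\mathcal Lu$ are dense among mean-zero functions \citep{Cordero2004}. Indeed, a function $\psi$ orthogonal to all of them is smooth with $\mathcal L\psi=0$, and the identity $\int|\nabla(\chi\psi)|^2f=\int|\nabla\chi|^2\psi^2f$ for cutoffs $\chi$ forces it to be constant. Therefore $Q\ge0$.

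If $Q(\psi)=0$ and $\mathcal Lu_j\to\psi$, then $\int\|\nabla^2u_j\|_{\mathrm{HS}}^2f\to0$. By the Poincar\'e inequality, on any ball $\nabla u_j$ differs from a constant vector by $o(1)$ in $L^2$. For a test function $\chi$ with $\int f\nabla\chi=0$, we get $\int\chi\psi f=-\lim\int f\,\nabla\chi\cdot\nabla u_j=0$. It follows that $\psi f=\beta\cdot\nabla f$ for some $\beta\in\R^d$. The same conclusions hold for each translate $f_k$.

Now take a unit vector $\zeta=(\zeta_k,\alpha_k)_{k\le K}$, and put $\psi_k=(2\lambda)^{1/2}\langle\zeta_k,\Phi-m_k\rangle$. With norms in $L^2(f_k)$, the inequality $Q\ge0$ gives
\[
\|\psi_k\|^2=(2\lambda)^{1/2}\Big\langle\zeta_k,\int\Phi\psi_kf_k\Big\rangle\le\|\zeta_k\|\,\|\psi_k\| .
\]
So $\|\psi_k\|\le\|\zeta_k\|$, and equality implies $Q(\psi_k)=0$. We have $\langle\zeta,\Psi(x,k)\rangle=w_k^{-1/2}\psi_k(x)+e_k$, where the constants $e_k$ are the centered values of $a\alpha_kw_k^{-1/2}$. Thus
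\[
\langle\zeta,\Sigma\zeta\rangle=\sum_k\|\psi_k\|^2+\sum_kw_ke_k^2\le\sum_k\|\zeta_k\|^2+\sum_k\alpha_k^2=1 .
\]
If $\|\Sigma_1\|=1$, compactness gives a unit $\zeta$ with $\langle\zeta,\Sigma\zeta\rangle=1$ and $\langle\zeta,\Sigma_0\zeta\rangle=0$. The first equation gives $\psi_kf_k=\beta_k\cdot\nabla f_k$. The second gives
\[
\sum_k\big(w_ke_kf+w_k^{1/2}\beta_k\cdot\nabla f\big)(x-\mu_k)=0 .
\]
Taking Fourier transforms, the exponential polynomial $\sum_k(w_ke_k-\mathrm iw_k^{1/2}\beta_k\cdot t)e^{\mathrm i\mu_k\cdot t}$ vanishes near $t=0$. The $\mu_k$ are distinct, so all $e_k$ and $\beta_k$ vanish. This contradicts $\langle\zeta,\Sigma\zeta\rangle=1$.

\emph{Step 3: uniform integrability.} Choose $\sigma^2\in(\|\Sigma_1\|,1)$ and $\theta>1$ with $\theta^2\sigma^2<1$, and let $\theta'=\theta/(\theta-1)$. We claim that, for small $\rho$,
\begin{equation}\label{eq:ui}
\E^*\big\{\exp(\theta\|T_1\|^2/2);\ \|T_1\|\le2\rho n^{1/2}\big\}=O_P(1).
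\end{equation}
Write $T_1=T'+T''$, where $T'$ is the projection on a finite-dimensional subspace. Choose the subspace so that the orthogonal part $\Psi''$ of $\Psi$ satisfies $\theta\theta'\sum_k\E\|\Psi''(x_1,k)\|^2<1/2$. By H\"older's inequality, it suffices to bound $\E^*\exp(\theta\theta'\|T''\|^2/2)$ and $\E^*\{\exp(\theta^2\|T'\|^2/2);\|T'\|\le2\rho n^{1/2}\}$.

For the first, let $\xi$ be standard Gaussian on the span of the vectors $\Psi''(x_i,k)$, and put $C_n=n^{-1}\sum_{i,k}\Psi''(x_i,k)\otimes\Psi''(x_i,k)$. Hoeffding's lemma gives, whp,
\[
\E^*e^{\theta\theta'\|T''\|^2/2}=\E_\xi\E^*e^{(\theta\theta')^{1/2}\langle\xi,T''\rangle}\le\E_\xi e^{\theta\theta'\langle\xi,C_n\xi\rangle/2}\le(1-\theta\theta'\,\mathrm{tr}\,C_n)^{-1/2}\le2^{1/2}.
\]

For the second, fix a unit vector $\zeta$ in the subspace. The variable $\langle\zeta,\Psi(x_i,c_i)\rangle$ is bounded by $b_i=b(x_i)$. Exponential tilting with a parameter of size at most $\rho'$ multiplies probabilities by at most $e^{2\rho'b_i}$, so it increases the variance by at most $b_i^2\min(1,e^{2\rho'b_i}-1)$. For small $\rho'$, the average over $i$ of the tilted variances is therefore below $\sigma^2$ whp. Chernoff's bound gives $\Pi_n^*(\langle\zeta,T'\rangle>y)\le\exp\{-y^2/(2\sigma^2)\}$ for $0\le y\le\sigma^2\rho'n^{1/2}$. Take $2\rho\le\sigma^2\rho'$, and a finite set of unit vectors such that $\|T'\|\le(1+\epsilon)\max_\zeta\langle\zeta,T'\rangle$, where $(1+\epsilon)^2\theta^2\sigma^2<1$. Integrating the resulting tail bound proves \eqref{eq:ui}.

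Since $T_0=O_P(1)$, \eqref{eq:D} and \eqref{eq:ui} show that, for small $\rho$ and some $\epsilon_0>0$,
\begin{equation}\label{eq:moment}
\E^*(D^{1+\epsilon_0};\B)=O_P(1),\qquad\inf_{\B}D\ge1/A .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:moment}, $\KL\{\Pi_n^\circ(\cdot\mid\B)\,\|\,\Pi_n^*\}=O_P(1)$, and \eqref{eq:marton} gives the rate in (i). The bounds \eqref{eq:moment} and H\"older's inequality also show that $\Pi_n^\circ(\mathcal A_n^c)\to0$ in probability if and only if $\Pi_n^*(\mathcal A_n^c)\to0$ in probability. The mean of $\Pi_n^*(\mathcal A_n^c)$ is the probability that $z\notin\mathcal A_n$. This proves (i).

Put $W=n^{-1/2}(Y-\E^*Y)$. For almost every data sequence, $(W,T_1)$ converges under $\Pi_n^*$ to a centered Gaussian pair $(\bar W,\bar T)$. This follows from Lindeberg's theorem for finite-dimensional projections, and from the law of large numbers for the traces of the remainders. The limit has $\mathrm{var}(\bar W)=v$ and $\mathrm{cov}(\bar T)=\Sigma_1$. Let $\beta=\E(\bar W\bar T)$ and $\Omega=(I-\Sigma_1)^{-1}$.

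By \eqref{eq:D} and \eqref{eq:moment}, the posterior law of $W$ merges weakly, in probability, with the law of $\bar W$ tilted by $\exp(\|T_0+\bar T\|^2/2)$, where $T_0$ is held fixed. For real $y$,
\[
\E e^{y\bar W+\|T_0+\bar T\|^2/2}=e^{y^2v/2}\,\E e^{\|T_0+y\beta+\bar T\|^2/2}\propto\exp\Big\{\frac{y^2v}2+\frac12\langle T_0+y\beta,\Omega(T_0+y\beta)\rangle\Big\}.
\]
The tilted law is thus Gaussian, with mean $\langle\Omega\beta,T_0\rangle$ and variance $s^2=v+\langle\beta,\Omega\beta\rangle$. Set $M_n=\E^*Y+n^{1/2}\langle\Omega\beta,T_0\rangle$.

Given the data, $z$ has law $\Pi_n^*$. So $W(z)$ is asymptotically $\mathrm N(0,v)$ and independent of $T_0$, and the sampling limit has variance $t^2=v+\langle\Omega\beta,\Sigma_0\Omega\beta\rangle$. By Step 2, $\Sigma_0\le I-\Sigma_1=\Omega^{-1}$, which gives $t\le s$.

For k-means, $\Phi(x)=x$ and $f$ has covariance $(2\lambda)^{-1}I$, so $\Sigma$ is an orthogonal projection. Its range contains $\beta$ and is invariant under $\Sigma_1$. On this range $\Sigma_0=\Omega^{-1}$, and hence $t=s$.

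\subsection*{Proof of Proposition~\ref{prop:finite}}

Let $\pi(c)$ be the normalized prior. Put
\[
\omega'(c,x)=\pi(c)\exp\{-\lambda\ell(c)+nF_\lambda^*\},\qquad m(x)=\sum_c\omega'(c,x),
\]
so that $\Pi_n=\omega'/m$. The expected divergence is $\E\log\{\Pi_n^*(z)/\Pi_n(z)\}$, which equals
\[
\E\log\frac{\prod_iw_{z_i}}{\pi(z)}+\Big\{\lambda\E\ell(z)-n\sum_kw_kh(f_k)-nF_\lambda^*\Big\}+\E\log\frac{m(x)}{\prod_ip(x_i)} .
\]
The first term is zero for $a=0$. For $a=1$ the ratio is $\binom{n+K-1}{K-1}$ times a multinomial probability, so the term is at most $(K-1)\log(n+1)$. The second term is at most $n\sum_kw_k\delta_\lambda(f_k)$, because $\E\ell(z)\le n\sum_kw_kH(f_k)$.

For the third term, take $y\in\R^N$ and let $s_j$ be the $j$th gap between its order statistics. Then $\sum_{i<j}|y_i-y_j|=\sum_{j=1}^{N-1}j(N-j)s_j$. Integrating over the minimum and the gaps gives
\begin{align*}
\int_{\R^N}\frac{\exp\{-\lambda N^{-1}\sum_{i<j}|y_i-y_j|+N(\log\lambda-1)\}}{(1+\lambda|\min_iy_i|)^2}\dd y
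&=\frac2\lambda\,\frac{\lambda^N}{e^N}\,N!\prod_{j=1}^{N-1}\frac N{\lambda j(N-j)}\\
&=\frac{2N^{N+1}}{e^NN!}\le N^{1/2}.
\end{align*}
Define $\tilde m$ by inserting in each $\omega'(c,x)$ one factor $(1+\lambda|\min_{i\in C_k}x_{ij}|)^{-2}$ for each nonempty cluster $k$ and each coordinate $j$. Then
\[
\int\tilde m\le n^{Kd/2},\qquad m\le\tilde m\prod_{j=1}^d\big(1+\lambda\max_i|x_{ij}|\big)^{2K}.
\]
Since $\E\max_i|x_{ij}|\le nM$, two applications of Jensen's inequality bound the third term by $Kd\{\frac12\log n+2\log(1+n\lambda M)\}$.

\begin{thebibliography}{99}\small

\bibitem[Allman et~al.(2009)]{Allman2009} Allman, E.~S., C.~Matias, and J.~A. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 3099--3132.

\bibitem[Banerjee et~al.(2005)]{Banerjee2005} Banerjee, A., S.~Merugu, I.~S. Dhillon, and J.~Ghosh (2005). Clustering with Bregman divergences. \emph{J. Mach. Learn. Res.} 6, 1705--1749.

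\bibitem[Beckner(1993)]{Beckner1993} Beckner, W. (1993). Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. \emph{Ann. of Math.} 138, 213--242.

\bibitem[Ben~Arous and Brunaud(1990)]{BenArous1990} Ben~Arous, G. and M.~Brunaud (1990). M\'ethode de Laplace: \'etude variationnelle des fluctuations de diffusions de type champ moyen. \emph{Stochastics} 31, 79--144.

\bibitem[Bissiri et~al.(2016)]{Bissiri2016} Bissiri, P.~G., C.~C. Holmes, and S.~G. Walker (2016). A general framework for updating belief distributions. \emph{J. R. Stat. Soc. B} 78, 1103--1130.

\bibitem[Bolthausen(1986)]{Bolthausen1986} Bolthausen, E. (1986). Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} 72, 305--318.

\bibitem[Carlen and Loss(1992)]{Carlen1992} Carlen, E. and M.~Loss (1992). Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.} 2, 90--104.

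\bibitem[Cordero-Erausquin et~al.(2004)]{Cordero2004} Cordero-Erausquin, D., M.~Fradelizi, and B.~Maurey (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 410--427.

\bibitem[Duan and Dunson(2021)]{Duan2021} Duan, L.~L. and D.~B. Dunson (2021). Bayesian distance clustering. \emph{J. Mach. Learn. Res.} 22(224), 1--27.

\bibitem[Hodges and Lehmann(1956)]{Hodges1956} Hodges, J.~L. and E.~L. Lehmann (1956). The efficiency of some nonparametric competitors of the $t$-test. \emph{Ann. Math. Statist.} 27, 324--335.

\bibitem[Hoeffding(1963)]{Hoeffding1963} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Hofmann and Buhmann(1997)]{Hofmann1997} Hofmann, T. and J.~M. Buhmann (1997). Pairwise data clustering by deterministic annealing. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 19, 1--14.

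\bibitem[Holmes and Walker(2017)]{Holmes2017} Holmes, C.~C. and S.~G. Walker (2017). Assigning a value to a power likelihood in a general Bayesian model. \emph{Biometrika} 104, 497--503.

\bibitem[Hosking(2007)]{Hosking2007} Hosking, J.~R.~M. (2007). Distributions with maximum entropy subject to constraints on their $L$-moments or expected order statistics. \emph{J. Statist. Plann. Inference} 137, 2870--2891.

\bibitem[Jia et~al.(2026)]{Jia2026} Jia, S., W.~Huang, G.~Yang, E.~Gallagher, and T.~L.~J. Ng (2026). A generalized Bayesian approach to clustering with dimension reduction. arXiv:2611.09698.

\bibitem[Levine et~al.(2011)]{Levine2011} Levine, M., D.~R. Hunter, and D.~Chauveau (2011). Maximum smoothed likelihood for multivariate mixtures. \emph{Biometrika} 98, 403--416.

\bibitem[Lyddon et~al.(2019)]{Lyddon2019} Lyddon, S.~P., C.~C. Holmes, and S.~G. Walker (2019). General Bayesian updating and the loss-likelihood bootstrap. \emph{Biometrika} 106, 465--478.

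\bibitem[Marton(1986)]{Marton1986} Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 445--446.

\bibitem[McAlinn and Takanashi(2026)]{McAlinn2026} McAlinn, K. and K.~Takanashi (2026). When is generalized Bayes Bayesian? A decision-theoretic characterization of loss-based updating. arXiv:2602.01573.

\bibitem[McCann(1997)]{McCann1997} McCann, R.~J. (1997). A convexity principle for interacting gases. \emph{Adv. Math.} 128, 153--179.

\bibitem[Mozeika and Coolen(2018)]{Mozeika2018} Mozeika, A. and A.~C.~C. Coolen (2018). Mean-field theory of Bayesian clustering. arXiv:1709.01632.

\bibitem[Natarajan et~al.(2024)]{Natarajan2024} Natarajan, A., M.~De~Iorio, A.~Heinecke, E.~Mayer, and S.~Glenn (2024). Cohesion and repulsion in Bayesian distance clustering. \emph{J. Amer. Statist. Assoc.} 119, 1374--1384.

\bibitem[Rigon et~al.(2023)]{Rigon2023} Rigon, T., A.~H. Herring, and D.~B. Dunson (2023). A generalized Bayes framework for probabilistic clustering. \emph{Biometrika} 110, 559--578. arXiv:2006.05451.

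\bibitem[Rose et~al.(1990)]{Rose1990} Rose, K., E.~Gurewitz, and G.~C. Fox (1990). Statistical mechanics and phase transitions in clustering. \emph{Phys. Rev. Lett.} 65, 945--948.

\bibitem[Rybicki(1971)]{Rybicki1971} Rybicki, G.~B. (1971). Exact statistical mechanics of a one-dimensional self-gravitating system. \emph{Astrophys. Space Sci.} 14, 56--72.

\bibitem[Schoenberg(1938)]{Schoenberg1938} Schoenberg, I.~J. (1938). Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} 44, 522--536.

\bibitem[Syring and Martin(2019)]{Syring2019} Syring, N. and R.~Martin (2019). Calibrating general posterior credible regions. \emph{Biometrika} 106, 479--486.

\end{thebibliography}

\end{document}
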